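\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Entropy formula under integrable curvature]{Margulis-Ruelle inequality and Pesin formula for manifolds with integrable curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Liouville entropy of the geodesic flow equals the integrated sum of positive Lyapunov exponents on every complete manifold of finite volume whose curvature is in $L^p$ for some $p>1$. The same holds on incomplete manifolds if the inverse distance to the boundary is also in $L^p$. Nothing is assumed on the sign or the derivatives of the curvature, or on the injectivity radius. The threshold is sharp: for $p<1$ even the Margulis-Ruelle inequality fails.
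\end{abstract}

\maketitle

\section{Introduction}

The instability of a differentiable flow $\phi_t$ with an invariant probability measure $\mu$ can be measured in two ways. The metric entropy is
$$h_\mu(\phi_1)=\sup_{\cP}\lim_{q\to\infty}\frac1qH_\mu\Big(\bigvee_{i=0}^{q-1}\phi_{-i}\cP\Big),$$
where $\cP$ runs over the countable partitions of finite entropy. The Lyapunov exponents at $x$ are the values of $\lim_{t\to\infty}\frac1t\log|D_x\phi_t\,w|$, $w\ne0$. They exist almost everywhere when $\log\|D\phi_{\pm1}\|$ is integrable \cite{Os}. Write $\chi^+(x)$ for the sum of the positive ones, with multiplicity. On a closed manifold the two quantities are related by the Margulis-Ruelle inequality \cite{Ru}
\begin{equation}\label{MR}
h_\mu(\phi_1)\le\int\chi^+\,d\mu .
\end{equation}
If the flow is $C^2$ and $\mu$ is absolutely continuous, then equality holds. This is the Pesin formula \cite{Pe,Ma}.

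Without compactness, \eqref{MR} can fail \cite{Ri1}. Katok and Strelcyn \cite{KS} recovered both statements when the second derivative and the geometry degenerate polynomially near a singular set. Liao and Qiu \cite{LQ}, whose work is our starting point, proved \eqref{MR} on general manifolds under a distortion bound and the logarithmic integrability of, among other things, a regular radius and a covering number.

For geodesic flows, such hypotheses call for derivatives of the curvature. Riquelme \cite{Ri2} obtained the inequality and the formula in pinched negative curvature with bounded derivatives. Cantoral and Roma\~na \cite{CR1,CR2} reached manifolds without conjugate points, with $R$ and $\nabla R$ bounded and, for the formula, a H\"older condition on $D\phi_1$. Burns, Masur and Wilkinson \cite{BMW} brought moduli spaces into the framework of \cite{KS} by bounding $R$, $\nabla R$, $\nabla^2R$ and the injectivity radius. In another direction, Bru\'e, Colombo and Johansson proved, for incompressible fields on the flat torus, the inequality in the class $W^{1,p}$, $p>1$ \cite{BCJ1}, and the formula in the class $W^{1+\theta,1}$ \cite{BCJ2}.

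The exponents of a geodesic flow, however, exist as soon as $R$ is integrable. We show that slightly more than this already gives the formula. Let $M$ be a smooth connected Riemannian manifold of dimension $n\ge2$ and finite volume. Let $\partial M$ be the set of points added in its metric completion, and let $d_\partial$ be the distance to $\partial M$ (so $d_\partial=\infty$ if $M$ is complete). We impose two conditions, for some $p>1$.
\smallskip

(A) {\it Integrability of the curvature}: $\displaystyle\int_M|R|^p\,d\vol<\infty$.
\smallskip

(B) {\it Integrability at the boundary}: $\displaystyle\int_M d_\partial^{-p}\,d\vol<\infty$.

\begin{remark}
Condition (B) is empty for complete manifolds, and in general it makes almost every geodesic complete. Condition (A) holds if the sectional curvature is bounded, or if it is bounded on one side and the scalar curvature is in $L^p$. For the Weil-Petersson metric one has $|R|=O(d_\partial^{-2})$ and $\vol\{d_\partial\le t\}=O(t^4)$ \cite{Wo,BMW}, and these two facts alone give (A) and (B).
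\end{remark}

\begin{theorem}\label{main}
Let $M$ be a Riemannian manifold of finite volume satisfying (A) and (B) for some $p>1$. Let $\mu$ be a probability measure on the unit tangent bundle which is invariant under the geodesic flow and absolutely continuous with respect to the Liouville measure. Then
$$h_\mu(\phi_1)=\int\chi^+\,d\mu .$$
For the normalized Liouville measure both sides are finite.
\end{theorem}

\begin{theorem}\label{sharp}
There exist
\begin{itemize}
\item[(i)] a surface of finite area and curvature $1$ with $d_\partial^{-1}\in L^p$ for every $p<1$;
\item[(ii)] a complete surface of finite area with curvature in $L^p$ for every $p<1$;
\end{itemize}
each of whose geodesic flows preserves an absolutely continuous probability measure with positive entropy and with all Lyapunov exponents equal to zero.
\end{theorem}

We do not decide the case $p=1$. Also, the inequalities in \cite{KS,LQ,Ri2,CR2} allow singular measures, which are not treated here.

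Three obstacles stand in the way of Theorem \ref{main}. First, (A) provides no charts of definite size and no volume doubling. Second, along a geodesic joining two nearby points, Jacobi fields depend exponentially on the curvature, which (A) cannot control. Third, the linearized flow has no modulus of continuity, whereas the lower bound for entropy normally rests on a H\"older estimate.

In Section \ref{kernels} we join nearby points by random curves, rough enough to absorb the bending caused by the curvature at a linear cost. The resulting kernels compose like Euclidean convolutions up to a small error, and they replace charts. The rotation of the noise used there comes from analysis on path space \cite{Dr,AD}. The kernels give an averaging lemma in the spirit of \cite{GLPS}, which replaces the H\"older estimate. In Section \ref{linear} we deduce that a return map is almost linear on the atoms of a partition of finite entropy. Its entropy is computed in Section \ref{entropy} by the methods of Ruelle and Ma\~n\'e \cite{Ru,Ma}; Ma\~n\'e's method is also combined with estimates off small sets in \cite{BCJ2}. Section \ref{examples} contains the examples.

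\section{Construction of kernels and averaging of tensors}\label{kernels}

We may assume $1<p\le2$. Constants $C$ may depend on $M$ and $p$, but never on the small parameters introduced below.

Let $N$ be the bundle of orthonormal frames, $D=\dim N$, and let $m$ be its normalized natural volume. The group $O(n)$ acts on $N$ on the right. The Levi-Civita connection identifies every tangent space of $N$ with $\R^n\oplus\mathfrak{o}(n)=\R^D$. The horizontal fields $H_a=(a,0)$, $a\in\R^n$, are divergence free. We view the curvature as a function $R_x(a,b)\in\mathfrak{o}(n)$ of $x\in N$, with a Euclidean norm such that $|R_x(a,b)|\le|R_x||a||b|$. If a family $x(s,t)$ satisfies $\partial_sx=(\eta,0)$ and $\partial_tx=(J,\Omega)$, the structure equations read
\begin{equation}\label{structure}
\partial_sJ=\partial_t\eta+\Omega\eta,\qquad\partial_s\Omega=R_x(\eta,J).
\end{equation}

Fix a unit vector $e$. Until the proof of Theorem \ref{main}, $\phi_t$ denotes the frame flow, generated by $X=H_e$. By \eqref{structure}, its derivative acts on $(v,\xi)\in\R^D$ through
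\begin{equation}\label{Jacobi}
\dot v=\xi e,\qquad\dot\xi=R_{\phi_tx}(e,v).
\end{equation}
Hence $\|(D_x\phi_t)^{\pm1}\|\le\exp\Theta_t(x)$ for $t\ge0$, where $\Theta_t(x)=\int_0^t(1+|R_{\phi_sx}|)\,ds$.

A {\it control} is a bounded measurable map $\eta:[0,1]\to\R^n$. It defines a path $x_s=x_s^\eta$ by $x_0=x$ and $\partial_sx_s=H_{\eta(s)}$. Closed balls of radius less than $d_\partial$ are compact, so the path exists as long as it stays away from $\partial M$. Where defined, $x\mapsto x_s$ is injective and preserves $m$. By (B) we have $m\{d_\partial\le t\}\le Ct^p$. Sampling a path of length $l$ at steps of length $t$, we get
\begin{equation}\label{boundary}
m\{x:\text{the path from $x$ meets }\{d_\partial\le t\}\}\le C(1+l/t)\,t^p.
\end{equation}
Letting $t\to0$, we see that $x\mapsto x_s$ and $\phi_t$ are measure preserving diffeomorphisms between open sets of full measure.

We now choose the control at random. Put $\gamma=(p-1)/(2p)$ and let $\delta>0$. To each dyadic interval $I\subsetneq[0,1)$ attach the weight $\sigma_I=(2^\gamma-1)\delta|I|^\gamma$ and a random vector $g_I\in\R^n$. The $g_I$ are independent, with density $P(g)$ proportional to $(1-|g|^2)_+^3$. For $v\in\R^n$ set
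\begin{equation}\label{noise}
\eta(s)=v+\sum_{I\ni s}\sigma_Ig_I .
\end{equation}
Then $|\eta-v|\le\delta$, and $\eta$ oscillates by at most $2\delta|I|^\gamma$ on a dyadic interval $I$.

Let $G=\R^n\rtimes O(n)$, with product $(v,k)(v',k')=(v+kv',kk')$ and Haar measure $dw=dv\,dk$. For $x\in N$ and $w=(v,k)$, define the random frame $z=x_1^\eta k$. A function $\rho$ on $N\times G$ gives a signed measure $\cQ[\rho]$ on $N\times N$ by
$$\int\varphi\,d\cQ[\rho]=\E\iint\varphi(x,z)\,\rho(x,w)\,dw\,dm(x).$$
Its total variation is at most $\|\rho\|_1$.

We write $H_a\oplus H_b$ for the field $(H_a,H_b)$ on $N\times N$. For $\xi\in\mathfrak{o}(n)$, let $\partial_\xi$ be the derivative along $t\mapsto(v,e^{t\xi}k)$. Given $a,b\in\R^n$, put
\begin{gather*}
J(s)=a+s(kb-a),\qquad\Omega(s)=\int_0^sR_{x_t}(\eta(t),J(t))\,dt,\qquad\Omega=\Omega(1),\\
\cL\rho=H_a\rho+(kb-a)\cdot\nabla_v\rho-\partial_\Omega\rho .
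\end{gather*}

\begin{lemma}\label{parts}
Let $\delta\le\ell\le1$ and $|a|,|b|\le1$. Let $\rho$ be bounded, locally Lipschitz and supported in $\{d_\partial\ge3\ell\}\times\{|v|\le\ell\}$. Then for $\varphi\in C^1_c(N\times N)$ with $|\varphi|\le1$,
$$\Big|\int(H_a\oplus H_b)\varphi\,d\cQ[\rho]+\E\iint\varphi(x,z)\,\cL\rho\,dw\,dm\Big|\le C\frac{\ell^2}{\delta}\int_G\sup_x|\rho|\,dw .$$
\end{lemma}

\begin{proof}
Keep in \eqref{noise} only the intervals with $|I|\ge2^{-q}$. We prove the estimate with an extra error $O(2^{-q})$, whose constant may depend on $\varphi$ and $\rho$. All the paths involved lie in one compact subset of $N$ and converge uniformly as $q\to\infty$, so this suffices.

Step 1: a vector field on the parameters. Let $\hat I$ be the parent of $I$. Put $\eta_I=v+\sum_{I'\supset I}\sigma_{I'}g_{I'}$, $\eta_{[0,1)}=v$, and $\Omega_I=\Omega(\min I)$. Define a field $W$ in the variables $(x,v,k,(g_I))$ by
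$$\dot x=H_a,\quad\dot v=kb-a,\quad\dot k=-\Omega k,\quad
\dot g_I=-\Omega_Ig_I-\sigma_I^{-1}(\Omega_I-\Omega_{\hat I})\eta_{\hat I}.$$
By induction on the generation, $\dot\eta_I=kb-a-\Omega_I\eta_I$. Thus, on an interval $I$ of length $2^{-q}$, the pair $(J(s),\Omega(s))$ solves the linear system \eqref{structure} up to the term $(\Omega(s)-\Omega_I)\eta_I=O(2^{-q})$. By Gronwall's lemma, the velocity of $x_1^\eta$ under $W$ is $(kb,\Omega)+O(2^{-q})$. The velocity of $z=x_1^\eta k$ is therefore $(b,0)+O(2^{-q})$, and
$$W(\varphi(x,z))=((H_a\oplus H_b)\varphi)(x,z)+O(2^{-q}).$$
Since $W\rho=\cL\rho$, it remains, after integration by parts, to bound the divergence of $W$ relative to $dm\,dw\prod P(g_I)\,dg_I$. We show that its norm in $L^1(m\times\mathbb P)$ is at most $C\ell^2/\delta$ for each $w$ with $|v|\le\ell$.

Step 2: the divergence. The variables $x$ and $v$ contribute nothing. Since $\Omega$ is affine in $k$, the variable $k$ contributes at most $C\ell\int_0^1|R_{x_s}|\,ds$, which has norm at most $C\ell$.

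Order the intervals by left endpoint, and by decreasing length when the left endpoints agree. Then $\Omega_I$, $\Omega_{\hat I}$ and $\eta_{\hat I}$ depend only on variables which precede $g_I$. As $\Omega_I$ is skew and $P$ is radial, the term $-\Omega_Ig_I$ contributes nothing. What is left is $\sum_Id_I$, where
$$d_I=-\sigma_I^{-1}\big\langle\nabla\log P(g_I),\,(\Omega_I-\Omega_{\hat I})\eta_{\hat I}\big\rangle .$$
The vector $\nabla\log P(g_I)$ is centered and square integrable. So for fixed $(x,w)$ the $d_I$ are martingale differences, and the von Bahr-Esseen inequality \cite{BE} gives $\E|\sum d_I|^p\le2\sum\E|d_I|^p$. For a fixed control, $x\mapsto x_s$ preserves $m$, whence $\|\Omega_I-\Omega_{\hat I}\|_{L^p(m)}\le C\ell|I|$ by (A). Therefore
$$\int\E\Big|\sum_Id_I\Big|^pdm\le C\Big(\frac{\ell^2}{\delta}\Big)^p\sum_{j\ge1}2^{j(1-p+\gamma p)}.$$
The series converges because $1-p+\gamma p=-(p-1)/2$.
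\end{proof}

From now on $\vep$ is small and $\delta=\vep^{5/4}$. For a function $\rho$ on $G$, define the operator $Q_\rho f(x)=\E\int f(z)\rho(w)\,dw$. Call a $C^1$ function $\rho$ {\it regular at scale $\vep$} if it is supported in $\{|v|\le C\vep^{3/4}\}$ and $\|\rho\|_1+\vep\|\nabla\rho\|_1\le C$.

A {\it word} is a pair $\omega=(\eta,k)$ of a control and an element of $O(n)$. It is {\it short} if $|\eta|\le C\vep^{3/4}$. Put
$$U_\omega f(x)=f(x_1^\eta k),\qquad\bar\omega=\Big(\int_0^1\eta,\,k\Big)\in G .$$
Each $U_\omega$ is an isometry of $L^1$, $L^2$ and $L^\infty$. Products and inverses of these operators are again given by words, compatibly with $\omega\mapsto\bar\omega$. The operator $Q_\rho$ is a superposition of operators $U_\omega$, of total mass at most $\|\rho\|_1$. We denote by $\bar\omega*\rho$ and $\rho*\bar\omega$ the left and right translates of $\rho$. The constants in the conclusions below depend on those in the two definitions.

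\begin{lemma}\label{convolution}
If $\rho$ is regular and $\omega$ is short, then
$$\|U_\omega Q_\rho f-Q_{\bar\omega*\rho}f\|_1+\|Q_\rho U_\omega f-Q_{\rho*\bar\omega}f\|_1\le C\vep^{1/2}\|f\|_\infty .$$
\end{lemma}

\begin{proof}
For $\omega=(0,k)$ both differences vanish, since $(xk)^\eta_1=x_1^{k\eta}k$ and the law of the noise is $O(n)$-invariant. So let $\omega=(\zeta,\Id)$. Take $\ell=C\vep^{3/4}$ large enough for all the translates below. Let $0\le\psi\le1$ be a function of $d_\partial$, with Lipschitz constant $1/\ell$, equal to $0$ for $d_\partial\le3\ell$ and to $1$ for $d_\partial\ge4\ell$. Then $\|1-\psi\|_1+\ell\|\nabla\psi\|_1\le C\ell^p$.

Let $T^t$ be the map which follows the control $\zeta$ from time $t$ to time $1$. Let $f_1,f_2$ be $C^1$, bounded by $1$, and compactly supported in the image of $T^0$. For the first difference use
$$\varphi_t(x,z)=f_1(T^tx)f_2(z),\qquad\rho_t(v,k)=\rho\Big(v-\int_t^1\zeta,\,k\Big),$$
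and for the second use
$$\varphi_t(x,z)=f_1(x)f_2(T^tz),\qquad\rho_t(v,k)=\rho\Big(v-k\int_0^t\zeta,\,k\Big).$$
Differentiate $\int\varphi_t\,d\cQ[\psi\rho_t]$ in $t$, and apply Lemma \ref{parts} with $(a,b)=(\zeta(t)/\ell,0)$, respectively $(0,\zeta(t)/\ell)$. The term $\partial_t\rho_t$ cancels the term in $\nabla_v\rho_t$. Since $\|\Omega\|_{L^1(m)}\le C\ell$, the derivative is at most
$$C\ell\,(\ell^2/\delta+\ell/\vep+\ell^{p-1})\le C\vep^{1/2}.$$
Comparing $t=0$ with $t=1$ and removing $\psi$, we get
\begin{align*}
\langle U_\omega f_1,Q_{\bar\omega*\rho}f_2\rangle&=\langle f_1,Q_\rho f_2\rangle+O(\vep^{1/2}),\\
\langle f_1,Q_\rho U_\omega f_2\rangle&=\langle f_1,Q_{\rho*\bar\omega}f_2\rangle+O(\vep^{1/2}).
\end{align*}
The operator $U_\omega$ is unitary, and the admissible $f_i$ are $L^2$-dense in the unit ball of $L^\infty$. The lemma follows.
\end{proof}

By a {\it tensor} we mean a function $f$ on $N$ with $f(xk)=\pi(k)^{-1}f(x)$, where $\pi$ is the orthogonal representation in which $R$ takes its values. For a control $\eta$ put $A_\eta f(x)=\int_0^1f(x_s^\eta)\,ds$. This operator is a contraction of $L^1$. The next two lemmas show that it damps the fine oscillations of a tensor.

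\begin{lemma}\label{onescale}
Let $\rho$ be regular at scale $\vep$, with $\int\rho=0$, and supported in $\{|v|+|k-\Id|\le s\}$, where $s\ge\vep$. Let $\eta$ be a control with $|\eta-u|\le\vartheta|u|$, where $u\in\R^n$ and $0<|u|\le C\vep^{3/4}$. Then every bounded tensor $f$ satisfies
$$\|A_\eta Q_\rho f\|_1\le C(\vartheta+s/|u|)^{1/4}\|f\|_\infty .$$
\end{lemma}

\begin{proof}
We may assume that $\|f\|_\infty=1$, and that $\vartheta$ and $\zeta=(s/|u|)^{1/2}$ are small. Let $c(t)=\int_0^t\eta$.

For $w=(v,\Id)$, the number $\E\int\langle f(x),f(z)\rangle\,dm$ depends only on $|v|$, as one sees by replacing $x$ with $xk$. Call it $F(|v|)$; then $|F|\le1$. For $w=(v,k)$ the same integral equals $F(|v|)+O(|k-\Id|)$, because $f$ is a tensor.

Now $\|A_\eta Q_\rho f\|_2^2=\langle f,Q_\rho^*A_\eta^*A_\eta Q_\rho f\rangle$ is a superposition of terms $\langle f,U_\omega Q_\rho f\rangle$ with $\omega$ short and
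$$\bar\omega=(v_1,k_1)\,(c(t)-c(t'),\Id).$$
Here $(t,t')$ is uniform in $[0,1]^2$. The element $(v_1,k_1)$ is within $Cs$ of the identity, and is integrated against a bounded signed measure which does not depend on $(t,t')$. By Lemma \ref{convolution}, each term equals
$$\int\rho(v_2,k_2)\,F\big(|c(t)-c(t')+y|\big)\,dv_2\,dk_2+O(\vep^{1/2}+s),\qquad y=v_2+k_1^{-1}v_1 .$$

Fix $t'$ and $y$, and note that $|y|\le Cs$. For $|t-t'|\ge\zeta$ we have
$$c(t)-c(t')+y=(t-t')\big(u+O((\vartheta+\zeta)|u|)\big).$$
So on each side of $t'$ the modulus of this vector is monotone in $t$, with derivative $\pm|u|(1+O(\vartheta+\zeta))$. A change of variables gives
$$\iint F(|c(t)-c(t')+y|)\,dt\,dt'=\iint F(|t-t'||u|)\,dt\,dt'+O(\vartheta+\zeta).$$
The main term does not depend on $y$, so it disappears when integrated against $\rho$. Since $\vep^{1/2}+s\le C\zeta$, we obtain $\|A_\eta Q_\rho f\|_2^2\le C(\vartheta+\zeta)$.
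\end{proof}

Let $\rho_\vep$ be a smooth probability density on $G$, regular at scale $\vep$ and supported within $\vep$ of the identity. Put $S_\vep=Q_{\rho_\vep}$.

\begin{lemma}\label{averaging}
Let $\vep\le|u|\le\vep^{3/4}$ and $0\le\vartheta\le1/2$. Suppose that $|\eta-u|\le\vartheta|u|$, and that $\eta$ oscillates by at most $2\vartheta|u||I|^\gamma$ on each dyadic interval $I$. Then every bounded continuous tensor $f$ satisfies
$$\|A_\eta(f-S_\vep f)\|_1\le C(\vartheta+\vep/|u|)^{1/4}\|f\|_\infty .$$
\end{lemma}

\begin{proof}
Put $\vep_i=2^{-i}\vep$ and $S_i=S_{\vep_i}$, each defined with its own noise level $\vep_i^{5/4}$. Then $S_if\to f$ pointwise and boundedly, and
$$S_i-S_{i+1}=S_i(1-S_{i+1})-(1-S_i)S_{i+1}.$$
By Lemma \ref{convolution}, each of the two terms is an operator $Q_\rho$, up to an error $C\vep_i^{1/2}$ from $L^\infty$ to $L^1$. Here $\rho$ is regular at scale $\vep_i$ or $\vep_{i+1}$, has integral zero, and is supported within $C\vep_i$ of the identity.

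Cut $[0,1)$ into dyadic intervals of length $2^{-j}$, where $j=\lceil3i/4\rceil$. This writes $A_\eta$ as an average of operators $U_\omega A_{\eta'}$, where $|\eta'-u'|\le4\vartheta2^{-\gamma j}|u'|$ and $|u'|$ is comparable to $2^{-j}|u|\le\vep_i^{3/4}$. Lemma \ref{onescale} yields
$$\|A_\eta(S_i-S_{i+1})f\|_1\le C\Big(\big(\vartheta2^{-3\gamma i/4}+2^{-i/4}\vep/|u|\big)^{1/4}+\vep_i^{1/2}\Big)\|f\|_\infty .$$
It remains to sum over $i\ge0$.
\end{proof}

\section{Linearization of the flow and construction of partitions}\label{linear}

We use the parameters
$$r=\vep^{7/8},\quad\tau=\vep^{3/4},\quad L=\vep^{-1/64},\quad\beta=\frac{p-1}{64},\quad\kappa=\frac{\beta}{6D+18},\quad\lambda=\vep^{-\kappa},$$
so that $\delta\ll\vep\ll r\ll\tau$. In this section $\Omega$ and $\cL$ correspond to $a=b=e$. Near the identity of $G$ we use the coordinates $w=(v,\xi)\in\R^D$, where $k=e^\xi$.

By Lemma \ref{parts}, the angle between two nearby geodesics is driven by $-\Omega$, whereas \eqref{Jacobi} predicts $R(e,v)$. These need not be close. We first show that their difference is nearly the time derivative of a small function.

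\begin{lemma}\label{corrector}
There is an $\mathfrak{o}(n)$-valued $C^1$ function $\Psi(x,v)$, defined for $d_\partial(x)>5\tau$ and $|v|\le r$, such that
$$|\Psi|+r|\nabla_v\Psi|\le Cr\vep^{1/2},\qquad
\int_{\{d_\partial>5\tau\}}|X\Psi-\Omega-R(e,v)|\,dm\le Cr\vep^\beta .$$
The second bound holds for every $|w|\le r$ and every value of the noise.
\end{lemma}

\begin{proof}
The smooth tensor $f=R/\sqrt{1+|R|^2/L^2}$ satisfies $|f|\le L$ and $|R-f|\le|R|^pL^{1-p}$. Thus $\|R-f\|_1\le C\vep^\beta$. Put
$$f_v=\int_0^1Q_{(sv,\Id)*\rho_\vep}f\,ds .$$
Then $|f_v|\le L$ and $|\nabla_vf_v|\le CL/\vep$.

Let $\eta$ be given by \eqref{noise}. Lemma \ref{convolution} and the bound $|\eta-v|\le\delta$ give $\|A_\eta S_\vep f-f_v\|_1\le CL\vep^{1/4}$. For $|v|\ge\vep$, Lemma \ref{averaging} applies with $u=v$ and $\vartheta=\delta/|v|$. As $|v|(\vep/|v|)^{1/4}\le r\vep^{1/32}$, we get
$$|v|\,\|A_\eta f-f_v\|_1\le Cr\vep^{1/64}.$$
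For $|v|<\vep$ this bound is trivial. Since $J=e+O(r)$ and $\eta=v+O(\delta)$, we also have $\|\Omega+(A_\eta R)(e,v)\|_1\le C(r^2+\delta)$. Hence
\begin{equation}\label{force}
\|\Omega+f_v(e,v)\|_1\le Cr\vep^\beta .
\end{equation}

Next consider the constant control $\tau e$. Apply Lemma \ref{onescale} to $f_v-S_\vep f$, with $s=Cr$, and Lemma \ref{averaging} to $S_\vep f-f$. The function $Y(x,v)=(f_v-f)_x(e,v)$ then satisfies
\begin{equation}\label{mean}
\|A_{\tau e}Y(\cdot,v)\|_1\le CrL(r/\tau)^{1/4}=Cr\vep^{1/64}.
\end{equation}
Define $\Psi(x,v)=\int_0^\tau(1-t/\tau)\,Y(\phi_tx,v)\,dt$. We have $|\Psi|+r|\nabla_v\Psi|\le C\tau Lr^2/\vep\le Cr\vep^{1/2}$. Moreover $X\Psi=A_{\tau e}Y-Y$, so
$$X\Psi-\Omega-R(e,v)=A_{\tau e}Y-\big(\Omega+f_v(e,v)\big)+(f-R)(e,v).$$
Now use \eqref{force} and \eqref{mean}.
\end{proof}

Fix $T\ge1$. Let $\mathcal G$ be the open set of $x$ such that $d_\partial(\phi_tx)>5\tau$ for $0\le t\le T$ and $\Theta_T(x)<\log\lambda$. It is empty unless $T<\log\lambda$. Let $\psi\in C_c^\infty(\mathcal G)$ with $0\le\psi\le1$. Let $|w_0|\le r/(2\lambda)$, and let $\theta$ be a standard mollifier on $\R^D$ with center $w_0$ and radius $r\lambda^{-3}$. We transport these data by the linearized flow:
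$$\rho_t(\phi_tx,\,D_x\phi_t\,w)=\psi(x)\theta(w),\qquad0\le t\le T .$$

\begin{lemma}\label{transport}
The total variation of $(\phi_T\times\phi_T)_*\cQ[\rho_0]-\cQ[\rho_T]$ is at most $C\vep^{\beta/2}$.
\end{lemma}

\begin{proof}
Put $\Lambda=\lambda^{3D+8}$. The function $\rho=\rho_t$ is supported in $\{|w|\le r\}$. It satisfies $|\nabla_w^i\rho|\le C\Lambda r^{-D-i}$ for $i\le2$, and
\begin{equation}\label{liouville}
(\partial_t+X)\rho+\xi e\cdot\nabla_v\rho+R(e,v)\cdot\nabla_\xi\rho=0 .
\end{equation}
Let $\rho'=\Psi\cdot\nabla_\xi\rho$, so that $|\rho'|+r|\nabla_w\rho'|\le C\vep^{1/2}\Lambda r^{-D}$. By \eqref{liouville},
$$(\partial_t+\cL)(\rho+\rho')=\mathrm I+\mathrm{II}+\mathrm{III},$$
where
\begin{align*}
\mathrm I&=(X\Psi-\Omega-R(e,v))\cdot\nabla_\xi\rho,\\
\mathrm{II}&=(ke-e-\xi e)\cdot\nabla_v\rho+(\Omega\cdot\nabla_\xi-\partial_\Omega)\rho,\\
\mathrm{III}&=\Psi\cdot\nabla_\xi(\partial_t+X)\rho+(ke-e)\cdot\nabla_v\rho'-\partial_\Omega\rho' .
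\end{align*}
Lemma \ref{corrector} gives $\iint|\mathrm I|\,dw\,dm\le C\Lambda\vep^\beta$. The coefficients of $\Omega\cdot\nabla_\xi-\partial_\Omega$ are $O(r|\Omega|)$. Using \eqref{liouville} once more for the first term of $\mathrm{III}$, we find
$$|\mathrm{II}|+|\mathrm{III}|\le C\vep^{1/2}\Lambda r^{-D}\,(1+|R|+|\Omega|/r).$$
The integral of the right side over $N\times\{|w|\le r\}$ is at most $C\vep^{1/2}\Lambda$.

Let $\varphi$ be $C^1$, bounded by $1$, and compactly supported in the domain of $\phi_{-T}\times\phi_{-T}$. Put $\varphi_t=\varphi\circ(\phi_{T-t}\times\phi_{T-t})$. We apply Lemma \ref{parts} with $\ell=r$, for which $\ell^2/\delta=\vep^{1/2}$, and obtain
$$\Big|\frac{d}{dt}\int\varphi_t\,d\cQ[\rho_t+\rho'_t]\Big|\le C\Lambda\vep^\beta .$$
Integrate over $[0,T]$. Since $T\Lambda\le\vep^{-\beta/2}$ and $\|\rho_t'\|_1\le C\vep^{1/2}\Lambda$, the lemma follows.
\end{proof}

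Fix a compact set $K$ inside a coordinate chart of $N$. Differences of points, balls $B(x,\varrho)$ and Lebesgue measure now refer to this chart, and constants may depend on $K$. Put $\alpha=\kappa/2$ and
$$K_{T,\varrho}=\{x\in K:\ \phi_Tx\in K,\ \Theta_T(x)\le\alpha\log(1/\varrho)\}.$$
For $x\in K_{T,\varrho}$, let $\mathcal E_{T,\varrho}(x)$ be the set of $z\in B(x,\varrho)$ for which the inequality
\begin{equation}\label{taylor}
|\phi_Tz-\phi_Tx-D_x\phi_T(z-x)|\le\varrho^{1+\alpha}
\end{equation}
fails, or for which $\phi_Tz$ is not a point of the chart. Between the times $0$ and $T$ the orbits may go anywhere in $N$.

\begin{lemma}\label{inmeasure}
For all small $\varrho$ and all $T\ge1$,
$$\int_{K_{T,\varrho}}\mathrm{Leb}(\mathcal E_{T,\varrho}(x))\,dm(x)\le C\varrho^{D+\alpha}.$$
\end{lemma}

\begin{proof}
The metric is smooth near $K$. So, uniformly in $x\in K$, in $|w|\le r$ and in the noise,
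\begin{equation}\label{chart}
z=x+\iota_xw+O(\delta+r^2),\qquad\partial_wz=\iota_x+O(r),
\end{equation}
where $\iota_x$ is the identification of $\R^D$ with $T_xN$. Note that $\delta+r^2\le r\lambda^{-3}$. For a suitable constant $c>0$, the image of $\{|w|\le r/(4\lambda)\}$ under $w\mapsto z$ contains $B(x,cr/\lambda)$. Choose $\vep$ so that $\varrho=cr/\lambda$. Then $\varrho\ge\vep$. By \eqref{boundary}, $m(K_{T,\varrho}\setminus\mathcal G)\le C\tau^{p-1}\log\lambda\le C\varrho^\alpha$.

Let $x\in K_{T,\varrho}\cap\mathcal G$ and $A=D_x\phi_T$, so that $\|A\|\le C\lambda$. By \eqref{chart}, almost every such pair $(x,z)$ for $\cQ[\rho_0]$, and $(\phi_Tx,z')$ for $\cQ[\rho_T]$, satisfies
$$z-x=\iota_xw_0+O(r\lambda^{-3}),\qquad z'-\phi_Tx=A\iota_xw_0+O(r\lambda^{-2}).$$
By Lemma \ref{transport}, the second relation holds for $z'=\phi_Tz$ outside a set of $\cQ[\rho_0]$-measure $C\vep^{\beta/2}\le C\varrho^\alpha$. Outside that set \eqref{taylor} holds, because $Cr\lambda^{-2}\le C\varrho/\lambda\le\varrho^{1+\alpha}$.

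Let $\psi$ increase to $1_{\mathcal G}$, and average over $|w_0|\le r/(2\lambda)$. By \eqref{chart}, the averaged law of $z$ given $x$ is at least a constant times $\varrho^{-D}\mathrm{Leb}$ on $B(x,\varrho)$. This gives the lemma.
\end{proof}

Let $B\subset K$ have positive measure. Denote by $T(x)$ the first return time to $B$ under $\phi_1$, and put $F(x)=\phi_{T(x)}x$ and $A(x)=D_x\phi_{T(x)}$.

\begin{lemma}\label{partition}
For every $\zeta>0$ there is a countable partition $\cP$ of $B$ (mod $0$), of finite entropy, such that for all $x,y,y'$ in one atom
\begin{equation}\label{affine}
|Fy-Fy'-A(x)(y-y')|\le\zeta|y-y'| .
\end{equation}
\end{lemma}

\begin{proof}
Call $x$ {\it $j$-bad} if, for some integer $T\ge1$, it lies in $K_{T,2^{-j}}$ and
$$\mathrm{Leb}(\mathcal E_{T,2^{-j}}(x))\ge\tfrac13\mathrm{Leb}(B(0,2^{-j-1})).$$
Only $T\le j$ can occur. By Lemma \ref{inmeasure}, the $j$-bad points have measure at most $Cj2^{-\alpha j}$. Hence the largest bad index is an integrable function. By Kac's formula, $\int_B\Theta_{T(x)}(x)\,dm\le\int_N\Theta_1\,dm<\infty$. So there is an integrable function $q:B\to\mathbb N$ such that for all $j\ge q(x)$ the point $x$ lies in $K_{T(x),2^{-j}}$, it is not $j$-bad, and $2^{-\alpha j}\le\zeta/16$.

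On the level set $\{q(x)=q\}$ we have $T\le q$ and $\|A\|\le C2^q$. Cut this set into at most $C^q$ pieces, on each of which $T$ is constant, the diameter is at most $2^{-q-1}$, and $A$ varies by at most $\zeta/10$. These pieces form $\cP$. An integrable $\mathbb N$-valued function has finite entropy, and the subdivision adds at most $\log C$ times its mean. So $\cP$ has finite entropy.

Let $y\ne y'$ lie in one atom, and take $j\ge q(y)$ with $2^{-j-2}<|y-y'|\le2^{-j-1}$. The ball $B(y,2^{-j-1})$ lies in $B(y',2^{-j})$. Since neither point is $j$-bad, this ball contains a point $z$ which satisfies \eqref{taylor} with $\varrho=2^{-j}$ for both centers $y$ and $y'$. Subtracting the two relations,
\begin{align*}
|Fy-Fy'-A(y)(y-y')|&\le2\cdot2^{-j(1+\alpha)}+2^{-j}\|A(y)-A(y')\|\\
&\le(\zeta/2+2\zeta/5)\,|y-y'| .
\end{align*}
Replacing $A(y)$ by $A(x)$ costs at most $\zeta|y-y'|/10$.
\end{proof}

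\section{Estimates on the entropy of return maps}\label{entropy}

Since $\Theta_1$ is integrable, Oseledets' theorem applies to $(\phi_1,m)$, and $\chi^+\in L^1(m)$. Let $E(x)$ be the sum of the Oseledets spaces with positive exponent, and $E'(x)$ the sum of the others. For a matrix $A$, let $\|A^\wedge\|=\max_{0\le i\le D}\|A^{\wedge i}\|$.

Fix $\vartheta>0$ and a $\phi_1$-invariant set $Z$ of positive measure without periodic points. By the theorems of Oseledets and Egorov, we can choose a compact set $K$ in a chart, a set $B_0\subset Z\cap K$ of positive measure, and constants $C_0,T_0\ge1$ with the following properties. On $B_0$ the dimension of $E$ is constant, and the projections of the splitting $E\oplus E'$ have norm at most $C_0$. If $x\in B_0$, $T\ge T_0$ is an integer and $\phi_Tx\in K$, then $A=D_x\phi_T$ satisfies
\begin{gather}
|Aw|\ge(\|A|_{E'}\|+2)\,|w|\qquad\text{for }w\in E(x),\label{gap}\\
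\log\|A^\wedge\|\le T(\chi^+(x)+\vartheta),\qquad\log|\det A|_E|\ge T(\chi^+(x)-\vartheta).\label{rates}
\end{gather}
As there are no periodic points, $B_0$ has a subset $B$ of positive measure all of whose return times exceed $\max\{T_0,1/\vartheta\}$. Let $\nu$ be the normalized restriction of $m$ to $B$. Let $\cP$ be given by Lemma \ref{partition} with $\zeta=1/(2C_0)$. Below, $C_D$ denotes constants depending only on $D$.
\medskip

{\bf (1) Estimate from above}. Let $\cD_i$ be the partition of $B$ by dyadic cubes of side $2^{-i}$. Then
$$h_\nu(F,\cD_i)\le H_\nu(F^{-1}\cD_i\mid\cD_i)\le H_\nu(\cP\mid\cD_i)+H_\nu(F^{-1}\cD_i\mid\cD_i\vee\cP).$$
The first term on the right tends to $0$, because $H_\nu(\cP)<\infty$ and $\cD_i$ increases to the partition into points. By \eqref{affine}, the image of the atom of $\cD_i\vee\cP$ containing $x$ lies within $\sqrt D\,2^{-i}$ of a translate of $A(x)[0,2^{-i}]^D$. By the singular value decomposition, it meets at most $C_D\|A(x)^\wedge\|$ dyadic cubes. Letting $i\to\infty$,
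\begin{equation}\label{upper}
h_\nu(F)\le\int\log\|A^\wedge\|\,d\nu+C_D .
\end{equation}

{\bf (2) Estimate from below}. We claim that
\begin{equation}\label{lower}
h_\nu(F)\ge\int\log|\det A|_E|\,d\nu-D\log2 .
\end{equation}
We may assume $E\ne0$. Fix $x\in B$ and $q\ge1$. Write $A_i=A(F^ix)$, and let $\Pi_i,\Pi_i'$ be the projections to $E(F^ix)$ and $E'(F^ix)$. Let $\cP^q(x)$ be the atom of $\bigvee_{i<q}F^{-i}\cP$ containing $x$, and let $Y$ be its intersection with a translate of $E(x)$.

For $y,y'\in Y$ put $w_i=F^iy-F^iy'$. We show by induction that $|\Pi_i'w_i|\le|\Pi_iw_i|$ for $i\le q$. This is clear for $i=0$. If it holds for some $i<q$, then \eqref{affine} gives $|w_{i+1}-A_iw_i|\le|\Pi_iw_i|/C_0$. Consequently
$$|\Pi_{i+1}w_{i+1}-A_i\Pi_iw_i|\le|\Pi_iw_i|,\qquad|\Pi'_{i+1}w_{i+1}|\le(\|A_i|_{E'}\|+1)\,|\Pi_iw_i| .$$
Together with \eqref{gap}, this completes the induction.

The same inequalities give $|A_i^{-1}\Pi_{i+1}w_{i+1}|\ge\frac12|\Pi_iw_i|$. Thus $\Pi_iF^iY$ is the image of $A_i^{-1}\Pi_{i+1}F^{i+1}Y$ under a $2$-Lipschitz map. For the outer Lebesgue measures on the spaces $E(F^ix)$ we get
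$$\mathrm{Leb}(\Pi_iF^iY)\le2^D\,|\det A_i|_E|^{-1}\,\mathrm{Leb}(\Pi_{i+1}F^{i+1}Y).$$
The last set $\Pi_qF^qY$ has diameter at most $C_0\operatorname{diam}K$. By Fubini's theorem,
$$\nu(\cP^q(x))\le C\,2^{Dq}\prod_{i<q}|\det A_i|_E|^{-1},$$
with $C$ independent of $x$ and $q$. Take $-\frac1q\log$, integrate, and let $q\to\infty$. Since $h_\nu(F)\ge h_\nu(F,\cP)$, we obtain \eqref{lower}.
\medskip

\noindent{\it Proof of Theorem \ref{main}}. For a $\phi_1$-invariant set $Z\subset N$, let $\mathfrak h(Z)$ be $m(Z)$ times the entropy of $\phi_1$ for the normalized restriction of $m$ to $Z$. By Jacobs' theorem, $\mathfrak h(Z)=\int_Zh(x)\,dm$, where $h(x)$ is the entropy of the ergodic component of $x$.

With $Z$, $\vartheta$ and $B$ as above, let $Z'=\bigcup_{i\in\Z}\phi_iB$. The formulas of Abramov and Kac give
$$\mathfrak h(Z')=m(B)h_\nu(F),\qquad\int_BT\,dm=m(Z'),\qquad\int_BT\chi^+dm=\int_{Z'}\chi^+dm .$$
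In particular $m(B)\le\vartheta m(Z')$. From \eqref{rates}, \eqref{upper} and \eqref{lower} we deduce
\begin{equation}\label{local}
\Big|\mathfrak h(Z')-\int_{Z'}\chi^+dm\Big|\le C_D\,\vartheta\,m(Z').
\end{equation}
So every aperiodic invariant set of positive measure contains an invariant set of positive measure satisfying \eqref{local}. By exhaustion it satisfies \eqref{local} itself. Since $\vartheta$ is arbitrary, $h=\chi^+$ at almost every nonperiodic point. On the fixed set of $\phi_T$, $T\in\mathbb N$, we have $D\phi_T=\Id$ at density points, so $h=\chi^+=0$ almost everywhere on it.

Finally, the frame flow is an $O(n-1)$-extension of the geodesic flow through $x\mapsto xe$, and a compact group extension does not change the entropy. The derivative of the geodesic flow is the quotient of \eqref{Jacobi} by the subspace $\{v=0,\ \xi e=0\}$, on which \eqref{Jacobi} acts trivially. So $\chi^+$ is the same for the two flows. The measure $\mu$ lifts to an invariant density times $m$. Integrating $h=\chi^+$ against this lift proves the theorem. \hfill$\Box$

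\section{Construction of examples below the threshold}\label{examples}

As in \cite{Ri1}, the entropy comes from an exchange of countably many intervals; see also \cite{AOW}. We need an explicit one.

Cut the binary digits of $x\in[0,1]$ into consecutive blocks
$$y,\ c_0,b_0,d_0,\ c_1,b_1,d_1,\ \dots$$
where $y$ and $c_k$ have length $1$, $b_k$ has length $2^k$, and $d_k$ has length $k+2$. Put $n_k=\sum_{i<k}c_i2^i$ and $J_k=[-n_k,2^k-n_k)\cap\Z$. These intervals are nested, and almost surely exhaust $\Z$. Writing $y$ on $J_0$ and $b_k$ on $J_{k+1}\setminus J_k$, we obtain a point of $\{0,1\}^{\Z}$. Let $\Phi$ add $1$ to the dyadic integer $(c_k)$, shift this point to the left, and keep every $d_k$. Then $\Phi$ preserves Lebesgue measure, and is the product of an odometer, a Bernoulli shift and an identity.

Let $\mathcal C$ be the set where no block $d_k$ is constant. It is compact, has positive measure, and contains no dyadic rational. It is invariant mod $0$, and $\Phi$ has entropy $\log2$ on it.

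Call {\it $k$-cell} a dyadic interval determined by all the digits before $d_k$. Let
$$X_k=\{c_0=\dots=c_{k-1}=1\},\qquad Y_k=\{c_0=\dots=c_{k-1}=0\}.$$
On $X_k\setminus X_{k+1}$, the map $\Phi$ replaces $J_i$ by $J_i-1$ for $i>k$, so it keeps all the digits from $d_k$ on. Hence it translates the $k$-cells of $X_k\setminus X_{k+1}$ onto those of $Y_k\setminus Y_{k+1}$.

For the complete example, geodesics must carry short intervals over a definite distance without distortion and within a small area.

\begin{lemma}\label{lens}
For small $l>0$ there is a compact surface of curvature $1$ and area at most $Cl^{1/3}$, with piecewise geodesic boundary, which has the following property. Its boundary contains two oriented segments of length $l$, the entrance and the exit, at distance at least $1$. Let $a\in[\pi/4,3\pi/4]$ lie outside a certain open set of measure at most $Cl^{1/3}$. Then a geodesic which leaves an interior point of the entrance at angle $a$ stays in the interior for time $\pi$, and reaches the corresponding point of the exit at angle $a$.
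\end{lemma}

\begin{proof}
On a unit hemisphere, take as entrance a segment of the equator of length $l$, centered at a point $o$. Take the antipodal segment as exit. The hemisphere has all the required properties except the area bound.

Let $t=l^{1/3}$. Divide $[\pi/4,3\pi/4]$ into $\lceil1/t\rceil$ equal parts, and exclude the angles within $Ct^2$ of the division points, endpoints included. The parts define thin lunes with vertices $\pm o$. Near each of $\pm o$, take the polygon whose vertices are the points at distance $t$ from it on the equator and on the sides of the lunes. A geodesic from the entrance stays within $l$ of the geodesic from $o$ with the same angle. So, if its angle is not excluded, it passes from the first polygon to the second through the interior of a single lune.

Keep only the two polygons and the truncated lunes between them. Move the lunes separately by rotations, so that their axes become perpendicular to the equator and consecutive vertices are $Ct^2$ apart on it. Their ends are then pairwise disjoint, while their union lies within $Ct$ of a half great circle and has area at most $Ct$. Glue the two polygons to the ends of this union as they were glued before. The geodesics under consideration keep their length and their entrance and exit data.
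\end{proof}

\noindent{\it Proof of Theorem \ref{sharp}}. (i) Remove a closed arc $[0,1]$ from the equator of the unit sphere. For each $k$, glue every open $k$-cell of $X_k\setminus X_{k+1}$ on the southern bank to its image under $\Phi$ on the northern bank. The resulting surface has curvature $1$. The function $d_\partial$ is at least the distance to the equator, so $d_\partial^{-1}\in L^p$ for $p<1$. Almost every geodesic which crosses the arc northwards at $x$ does so again at $\Phi(x)$, with the same angle, after time $2\pi$. The Liouville measure restricted to these geodesics therefore has positive entropy. Normal Jacobi fields are bounded, so the exponents vanish.

(ii) For $k\ge0$, lay the $k$-cells of $X_k$ end to end to form an interval $I_k$, and those of $Y_k$ to form an interval $I_{-k}$, with $I_0=[0,1]$. Define $\hat\Phi$ on the disjoint union of these intervals as follows. A point $x\in I_k$ goes to its copy in $I_{k+1}$ if $x\in X_{k+1}$, and otherwise to the copy of $\Phi(x)$ in $I_{-k}$. A point of $I_{-k-1}$ goes to its copy in $I_{-k}$. Thus $\hat\Phi$ maps $I_k\sqcup I_{-k-1}$ onto $I_{k+1}\sqcup I_{-k}$ by finitely many translations, and its first return map to $I_0$ is $\Phi$.

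Shrink all the intervals by one small factor, and take for each $I_j$ the surface of Lemma \ref{lens} with $l=|I_j|$. Since $\sum_j|I_j|^{1/3}$ is small, the total area is finite, and the angles which are never excluded form a compact set $\mathcal A$ of positive measure. Glue exits to entrances according to $\hat\Phi$, and double the result along its remaining boundary. We get a surface of curvature $1$ with a discrete set of cone points. It is complete, because a divergent path has to cross infinitely many pieces from one end to the other.

Consider the geodesics which cross the entrances at copies of points of $\mathcal C$, with angle in $\mathcal A$. They form an invariant set of positive Liouville measure. On it the flow is the suspension of a restriction of $\hat\Phi\times\mathrm{id}$ with constant roof $\pi$. Its entropy is positive by Abramov's formula, and its exponents vanish as in (i).

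By compactness, each cone point has a neighborhood which these geodesics avoid. Smooth the $i$-th cone point inside a disc of small radius $t_i$, with curvature at most $C_it_i^{-2}$ in absolute value and area at most $C_it_i^2$. Here $C_i$ depends only on the cone angle. Take $t_i\le2^{-i}$ so small that the discs are disjoint, miss the above geodesics, and that the integral of $(1+|R|)^{1-1/i}$ over the $i$-th disc is at most $2^{-i}$. The new surface is smooth and complete, has finite area, and has curvature in $L^p$ for every $p<1$. The invariant set and the flow on it are unchanged. \hfill$\Box$

\end{document}
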